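\documentclass[11pt, reqno]{amsart}
\usepackage[hmargin=32mm,vmargin=32mm]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\bs}{\backslash}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Sym}{Sym}
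\DeclareMathOperator{\tr}{tr}
\newcommand{\Mp}{\widetilde{\Sp}_{2r}}

\title{A short proof of the modularity theorem of Rosu and Yott}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rosu and Yott proved that Kudla's generating series is modular in cohomology
for orthogonal Shimura varieties of signature $(n,2)$ at any number of real
places. We give a short, self-contained proof along the lines of the classical
one for definite theta series: Poisson summation on the imaginary axis,
followed by analytic continuation.
\end{abstract}

\maketitle

\section{\bf Introduction}

Modular forms whose coefficients are algebraic cycles go back to Hirzebruch and
Zagier \cite{HZ}, who found them on Hilbert modular surfaces. Analogues for
Heegner divisors are due to Gross, Kohnen and Zagier \cite{GKZ} and to
Borcherds \cite{Bo}. In cohomology, the general theory was developed by Kudla
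and Millson \cite{KM1}, \cite{KM2}, \cite{KM3}. Kudla \cite{Ku1} applied it to
orthogonal Shimura varieties over a totally real field with one indefinite
place, and Yuan, Zhang and Zhang \cite{YZZ} studied the same series in the Chow
group.

Rosu and Yott \cite{RY} proved modularity in cohomology for any number of
indefinite places. For anisotropic quadratic spaces, Kudla \cite{Ku2} also
obtained this result, as a consequence of the work of Kudla and Millson. Here
we give a direct proof which uses no result of Kudla--Millson theory.

\bigskip

The setting is as follows. Let $F$ be a totally real field with real embeddings
$\sigma_1,\dots,\sigma_d$ and adele ring $\A$, and let $1\le e\le d$. Let
$(V,\ip{\cdot,\cdot})$ be a quadratic space over $F$ such that
$V_{\sigma_i}=V\otimes_{\sigma_i}\RR$ has signature $(n,2)$ for $i\le e$ and
$(n+2,0)$ for $i>e$. Put $G=\GSpin(V)$ and $D=D_1\times\dots\times D_e$, where
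\[
D_i=\{v\in V_{\sigma_i}\otimes\CC:\ \ip{v,v}=0,\ \ip{v,\bar v}<0\}/\CC^\times .
\]
An open compact subgroup $K\subset G(\A_f)$ determines the Shimura variety
\[
M_K=G(F)\bs D\times G(\A_f)/K .
\]
The tautological line bundle $L_i$ of $D_i$ descends to a $\QQ$-line bundle
$L_{K,i}$ on $M_K$. We set
\[
c=c_1(L_{K,1}^\vee)\cdots c_1(L_{K,e}^\vee)\in H^{2e}(M_K,\CC).
\]

For $x=(x_1,\dots,x_r)\in V^r$, let $U(x)$ be the $F$-span of the $x_j$, let
$T(x)=\frac12(\ip{x_j,x_{j'}})_{j,j'}$, let $G_x$ be the stabilizer of $x$ in
$G$, and let
\[
D_x=\{z\in D:\ \ip{x_j,z_i}=0\text{ for all } i\le e,\ j\le r\}.
\]
If $U(x)$ is totally positive and $g\in G(\A_f)$, the image of
$D_x\times G_x(\A_f)gK$ in $M_K$ defines a cycle $Z(U(x),g)_K$ of codimension
$e\dim U(x)$. {\it Kudla's special cycles} are the following classes in
$H^{2er}(M_K,\CC)$:
\[
Z(x,g)_K=\begin{cases}
[Z(U(x),g)_K]\cup c^{\,r-\dim U(x)}&\text{if $U(x)$ is totally positive,}\\
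0&\text{otherwise.}
\end{cases}
\]
Let $\rho$ be the Weil representation of the metaplectic group $\Mp(\A)$
attached to $V$, and let $W_T$ be the standard Whittaker function, recalled in
\eqref{whittaker}. For a $K$-invariant Schwartz--Bruhat function $\phi_f$ on
$V(\A_f)^r$ and $g'\in\Mp(\A)$, {\it Kudla's generating series} is
\begin{equation}\label{series}
Z(g',\phi_f)=\sum_{x\in G(F)\bs V^r}\ \sum_{g\in G_x(\A_f)\bs G(\A_f)/K}
\rho(g'_f)\phi_f(g^{-1}x)\,W_{T(x)}(g'_\infty)\,Z(x,g)_K .
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{RY}}]\label{main}
For every linear form $l:H^{2er}(M_K,\CC)\to\CC$, the series $Z_l(g')$ obtained
by applying $l$ to each term of \eqref{series} converges absolutely. It is an
automorphic form on $\Mp(\A)$, discrete (that is, holomorphic) of parallel
weight $\kappa=1+\frac n2$.
\end{thm}

The genus $r\ge1$ and the level $K$ are arbitrary, and $M_K$ need not be
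compact. Two conventions need comment. When $K$ is not neat, the cycles carry
the orbifold multiplicities implicit in \cite[\S3.4]{RY}; see
Section~\ref{shimura}. Also, the arXiv text of \cite{RY} has $(-1)^ec$ in place
of $c$. With the usual normalization of $c_1$ this sign has to be omitted, as
it is in \cite{Ku2}; see Remark~\ref{sign}.

\bigskip

Here is the idea of the proof. The usual strategy, surveyed in \cite{BZ}, is to
identify the series, as a function on the whole group, with the class of a
theta series. For this one must prove that the Kudla--Millson form in $r$
variables is an eigenvector of the metaplectic cover of $U(r)$. But a
convergent $q$-series is holomorphic in the Siegel variable $\tau$, so its
transformation law under $\tau\mapsto-\tau^{-1}$ only has to be checked for
{\it purely imaginary} $\tau$. There it follows from Poisson summation and two
facts:
\begin{enumerate}[(1)]
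\item The Kudla--Millson Schwartz form in {\it one} variable is the negative of
its Fourier transform (Lemma~\ref{fourier}).
\item The class of the averaged form $\sum_y\Omega(ya)$, where $\Omega$ is a
product of Gaussian Thom forms, does not depend on the real matrix $a$ of
positive determinant. Letting $a$ tend to infinity along a suitable ray shows
that this class is the special cycle (Proposition~\ref{average}).
\end{enumerate}
The argument for (2) is the same for all $x$, whether or not the $x_j$ are
independent and whether or not $U(x)$ is positive. It involves only sums of
smooth forms with Gaussian decay. Thus the Green currents, the $*$-products and
the convergence analysis of \cite{RY} are not needed. Nor do we need the
$U(r)$-equivariance, the holomorphy theorem or the Thom lemma of Kudla and
Millson, or the superconnections with which Garc\'ia \cite{Ga} reproves these
results.

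Several ingredients are borrowed. The differential form is that of \cite{KM1}.
Gaussian Thom forms and their rescaling come from Mathai and Quillen \cite{MQ}.
Their relation to the Kudla--Millson form is due to Garc\'ia \cite{Ga} and
Branchereau \cite{Br}, whose papers are the closest to this one; rescaling is
also applied to special cycles in \cite{GS} and \cite{GGI}. Testing the series
of cycles on generators of $\Sp_{2r}(F)$ is the method of \cite{YZZ}, and
continuation from the imaginary axis is the classical device for definite theta
series. Our contribution is the observation that this device reduces the
theorem, in every genus, to (1) and (2), both of which can be proved by hand.

\section{\bf Background}

We write $\ii=\sqrt{-1}$. We assume $n\ge1$, since otherwise
$H^{2er}(M_K,\CC)=0$.

\subsection{Complex geometry}\label{geometry}

Let $\Gamma\subset\SO(V)$ be an arithmetic group and $\Gamma'$ a torsion-free
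normal subgroup of finite index. Then $X=\Gamma'\bs D$ is a complex manifold
with finite-dimensional cohomology, and
$H^*(\Gamma\bs D,\CC)=H^*(X,\CC)^{\Gamma/\Gamma'}$. A closed $\Gamma$-invariant
form on $D$ descends to $X$ and so has a class in $H^*(\Gamma\bs D,\CC)$. The
same holds for a $\Gamma$-invariant, locally finite sum $\sum_jY_j$ of closed
complex submanifolds of a given codimension.

Let $l$ be a linear form on $H^{2er}(\Gamma\bs D,\CC)$, and extend it to
$H^{2er}(X,\CC)$. By Poincar\'e duality \cite[\S5]{BT}, it is given by
integration against a closed, compactly supported form on $X$. Cut this form
into finitely many pieces by a partition of unity subordinate to evenly covered
open sets, and lift each piece to one sheet of $D$. The sum of the lifts is a
compactly supported form $\mu$ on $D$, not necessarily closed, such that
\begin{equation}\label{mu}
l([\alpha])=\int_D\alpha\wedge\mu,\qquad
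l\Big(\Big[\sum_jY_j\Big]\cup[\beta]\Big)=\sum_j\int_{Y_j}\beta\wedge\mu
\end{equation}
for all closed $\Gamma$-invariant forms $\alpha,\beta$ of the appropriate
degrees.

\subsection{Thom forms}

Given a smooth complex function $f$ and a real $1$-form $\theta$ on a manifold
$X$, put $\nabla f=df-\ii f\theta$ and
\begin{equation}\label{thom}
\omega(f,\theta)=e^{-2\pi|f|^2}
\Big(\ii\,\nabla f\wedge\overline{\nabla f}+\frac{d\theta}{2\pi}\Big).
\end{equation}
This is the form of \cite{MQ} for a section of a hermitian line bundle, written
in a unitary frame.

\begin{lem}\label{thomlemma}
\begin{enumerate}[(i)]
\item The form $\omega(f,\theta)$ is closed, and
$\omega(e^{\ii\lambda}f,\theta+d\lambda)=\omega(f,\theta)$ for every smooth
real function $\lambda$.
\item Let $X$ be a complex manifold and $f=(f_1,\dots,f_N):X\to\CC^N$ a smooth
map. Suppose that $df$ is $\CC$-linear and surjective at each point of
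$Y=f^{-1}(0)$, which may be empty. Then, for any real $1$-forms $\theta_j$ and
any compactly supported form $\nu$ of complementary degree,
\[
\lim_{t\to\infty}\int_X\omega(tf_1,\theta_1)\wedge\dots\wedge
\omega(tf_N,\theta_N)\wedge\nu=\int_Y\nu .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Expanding \eqref{thom} gives
\begin{equation}\label{thom2}
\omega(f,\theta)=\ii\,e^{-2\pi|f|^2}df\wedge d\bar f
+\frac1{2\pi}\,d\big(e^{-2\pi|f|^2}\theta\big).
\end{equation}
The first term is the pullback of a $2$-form on $\CC$ and the second is exact,
so both are closed. The substitution in the statement multiplies $\nabla f$ by
$e^{\ii\lambda}$, so it preserves \eqref{thom}.

(ii) By \eqref{thom2}, for $t\ge1$ the integrand is
\[
t^{2N}e^{-2\pi t^2|f|^2}
\Big(\bigwedge_j\ii\,df_j\wedge d\bar f_j+O(|f|+t^{-2})\Big)\wedge\nu ,
\]
uniformly on the support of $\nu$. On compact sets disjoint from $Y$ it tends
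to $0$ uniformly. By a partition of unity we may therefore assume that $\nu$ is
supported in a chart in which the real and imaginary parts of the $f_j$ are
among the coordinates. Substitute $f/t$ for $f$ and use dominated convergence.
The error term contributes $O(1/t)$. The main term tends to $\int_Y\nu$, because
$\int_\CC\ii\,e^{-2\pi|\zeta|^2}d\zeta\wedge d\bar\zeta=1$. The orientation
induced on $Y$ is the complex one, since $df$ is $\CC$-linear along $Y$.
\end{proof}

\subsection{The Weil representation}\label{weil}

Let $\psi$ be the character of $\A/F$ equal to $t\mapsto e^{2\pi\ii t}$ at each
real place. Put $V_\infty=\prod_{i=1}^dV_{\sigma_i}$ and let
$A=\prod_{i=1}^d\GL_r(\RR)^+$, a connected group. For $a\in A$ write
$\det a=\prod_i\det a_i$. For $u$ symmetric and $a\in A$, let
\[
\nn(u)=\mat1u01,\qquad \mm(a)=\mat a00{{}^ta^{-1}},\qquad w=\mat01{-1}0 .
\]
The group $\Sp_{2r}(F)$ is generated by $w$ and the $\nn(u)$ with
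$u\in\Sym_r(F)$ (see \cite[Anhang~V]{Fr}). The maps $\nn$ and $\mm$ lift
uniquely to continuous homomorphisms into the metaplectic group, and we keep
the same names for the lifts.

Embed $U(r)$ in $\Sp_{2r}(\RR)$ by
$\alpha+\ii\beta\mapsto\mat\alpha\beta{-\beta}\alpha$. Its preimage in
$\Mp(\RR)$ has a character $\det^{1/2}$ whose square is the determinant. Let
$K'\subset\Mp(F_\infty)$ be the preimage of $U(r)^d$, with the character
$\chi(k')=\prod_i\det^{1/2}(k'_i)^{n+2}$.

The representation $\rho$ on $S(V(\A)^r)$ commutes with $G(\A)$ and is smooth
at the finite places. We use only its defining formulas and Poisson summation,
in the following form (see \cite{We}).
\begin{enumerate}
\item[(W1)] $\rho(\nn(u))\Phi(x)=\psi(\tr uT(x))\Phi(x)$ and
$\rho(\mm(a))\Phi(x)=(\det a)^\kappa\Phi(xa)$.
\item[(W2)] At a real place of signature $(p,q)$, a lift $\tilde w$ of $w$ acts
by $\Phi\mapsto\varepsilon^{p-q}\widehat\Phi$. Here
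$\varepsilon=\det^{1/2}(\tilde w)$, so that $\varepsilon^4=(-1)^r$, and
$\widehat\Phi(x)=\int\Phi(y)e^{2\pi\ii\sum_j\ip{x_j,y_j}}dy$ for the self-dual
measure.
\item[(W3)] $\Sp_{2r}(F)$ lifts uniquely to a subgroup of $\Mp(\A)$, and the
functional $\Phi\mapsto\sum_{y\in V^r}\Phi(y)$ is invariant under this subgroup.
\end{enumerate}

\section{\bf Construction of forms representing the special cycles}

\subsection{The Shimura variety}\label{shimura}

The variety $M_K$ is the disjoint union of the quotients $\Gamma_h\bs D$, where
$h$ runs over representatives of the finite set $G(F)\bs G(\A_f)/K$ and
$\Gamma_h$ is the image of $G(F)\cap hKh^{-1}$ in $\SO(V)$. Since
Theorem~\ref{main} is additive in $l$, we may assume that $l$ factors through
the restriction to one piece $\Gamma\bs D$, with $\Gamma=\Gamma_h$. We fix $h$,
$l$ and a form $\mu$ satisfying \eqref{mu}.

For $(x,g)$ in the index set of \eqref{series}, put
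\[
\OO(x,g)=G(F)x\cap hKg^{-1}x\subset V^r .
\]
This set is $\Gamma$-stable. It is contained in a lattice of $V_\infty^r$,
because $hKg^{-1}x$ is compact. For $\gamma\in G(F)$ we have
\begin{equation}\label{orbit}
\gamma^{-1}x\in\OO(x,g)\iff\gamma h\in G_x(\A_f)gK .
\end{equation}
Hence {\it every $y\in V^r$ lies in exactly one of the sets $\OO(x,g)$}. For
$y\in\OO(x,g)$ we have $T(y)=T(x)$, and $\phi(h^{-1}y)=\phi(g^{-1}x)$ for every
$K$-invariant function $\phi$.

Suppose that $U(x)$ is totally positive. The pullback of $Z(U(x),g)_K$ to
$D\times G(\A_f)/K$ is the sum of the translates
$\gamma^{-1}(D_x\times G_x(\A_f)gK/K)$ over $\gamma\in G_x(F)\bs G(F)$. For
general $K$ this specifies the multiplicities of the cycle, in agreement with
the sum over $G_x(F)\bs G(F)$ by which it is represented in
\cite[\S3.4]{RY}.\footnote{For neat $K$ the cycle is just the reduced image.
Indeed, let $y,y'\in\OO(x,g)$ be such that $D_y$ and $D_{y'}$ share a
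component. The negative planes in that component span $U(y)^\perp$ at
$\sigma_1$, so $U(y)=U(y')$. The isometry $y\mapsto y'$ of this totally
definite space is induced by an element of $hKh^{-1}$. It therefore preserves a
lattice, has finite order, and is trivial by neatness.}
By \eqref{orbit}, on $\Gamma\bs D$ we get
\begin{equation}\label{cycle}
Z(x,g)_K=\Big[\sum_{y\in\OO(x,g)}D_y\Big]\cup c^{\,r-k},\qquad k=\dim U(x).
\end{equation}
This formula in fact holds for every $x$. For $z_i\in D_i$, the space
$z_i^\perp\subset V_{\sigma_i}$ of real vectors orthogonal to $z_i$ is positive
definite. So if $U(x)$ is not totally positive, all the $D_y$ are empty and both
sides vanish.

\subsection{The Kudla--Millson form}

Fix $i\le e$. The components of $D_i$ are contractible, so $L_i$ has a smooth
section $v=v_i$ with $\ip{v,\bar v}=-2$. Differentiating this relation and
$\ip{v,v}=0$, we find that
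\[
dv=\ii\theta\,v+\xi ,
\]
where $\theta=\theta_i=\frac\ii2\ip{dv,\bar v}$ is a real $1$-form and
$\xi=\xi_i$ takes values in $z_i^\perp\otimes\CC$. Since $D_i$ is open in a
quadric, its tangent space at $z_i$ is $\mathrm{Hom}(\CC v,v^\perp/\CC v)$, and
$\xi$ is evaluation at $v$. Thus $\xi$ is a $\CC$-linear isomorphism from this
tangent space onto $z_i^\perp\otimes\CC$. Moreover
\begin{equation}\label{curvature}
d\theta=-\tfrac\ii2\ip{dv\wedge d\bar v}=-\tfrac\ii2\ip{\xi\wedge\bar\xi}.
\end{equation}
The rule $v\mapsto\ii\theta\,v$ is an invariant connection on $L_i$. The dual
connection has curvature $-\ii\,d\theta$, so $d\theta/2\pi$ represents
$c_1(L_{K,i}^\vee)$. Hence $c$ is represented by
$\eta=\bigwedge_{i\le e}(d\theta_i/2\pi)$.

Write $x\in V_\infty^r$ as $(x_{ij})$, with $x_{ij}\in V_{\sigma_i}$. We regard
$\ip{x_{ij},v_i}$ as a function of both $x$ and $z$, and define a $2er$-form on
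$V_\infty^r\times D$ by
\[
\Omega=\bigwedge_{i\le e}\ \bigwedge_{j\le r}\omega(\ip{x_{ij},v_i},\theta_i).
\]
By Lemma~\ref{thomlemma}(i), $\Omega$ is closed and independent of the choice
of the $v_i$. In particular it is invariant under the diagonal action of
$\Gamma$. We denote by $\Omega(x)$ its restriction to $\{x\}\times D$, and put
\[
Q(x)=\sum_{i\le d,\,j\le r}\ip{x_{ij},x_{ij}},\qquad
R(x,z)=\sum_{i\le e,\,j\le r}|\ip{x_{ij},v_i}|^2,\qquad
\varphi(x)=e^{-\pi Q(x)}\Omega(x).
\]
The quadratic form $Q+2R(\cdot,z)$ is obtained from $Q$ by changing its sign on
the negative planes determined by $z$, so it is positive definite. Fix a norm
$|\cdot|$ on $V_\infty^r$. For $z$ in a compact subset of $D$ there is then a
$\delta>0$ such that
\begin{equation}\label{bound}
\Omega=e^{-2\pi R(x,z)}P,\qquad Q(x)+2R(x,z)\ge\delta|x|^2 ,
\end{equation}
where the coefficients of the form $P$ are polynomials in $x$ of bounded degree,
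depending smoothly on $z$. All convergence statements below follow from
\eqref{bound}. It also shows that the sum in \eqref{cycle} is locally finite.

\begin{lem}\label{fourier}
The function $\Phi(x)=\int_D\varphi(x)\wedge\mu$ belongs to $S(V_\infty^r)$ and
satisfies $\widehat\Phi=(-1)^{er}\Phi$.
\end{lem}

\begin{proof}
By \eqref{bound}, $\varphi(x)$ and all its derivatives in $x$ have Gaussian
decay, uniformly on the support of $\mu$. So $\Phi$ is a Schwartz function, and
it suffices to show that $\widehat\varphi=(-1)^{er}\varphi$ at each $z\in D$.

The form $\varphi$ is a product of one factor for each variable $x_{ij}$. For
$i>e$ this factor is the standard Gaussian, which is its own Fourier transform.
Let $i\le e$. Take an orthonormal basis of $z_i^\perp$, followed by
$\mathrm{Re}\,v_i$ and $\mathrm{Im}\,v_i$. Let $s_1,\dots,s_{n+2}$ be the
coordinates of $x_{ij}$ and $\xi^1,\dots,\xi^n$ those of $\xi_i$. On
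$\{x\}\times D$ we have $\nabla\ip{x_{ij},v_i}=\ip{x_{ij},\xi_i}$. By
\eqref{thom} and \eqref{curvature}, the factor is therefore
\[
\ii\sum_{\alpha,\beta=1}^n
\Big(s_\alpha s_\beta-\frac{\delta_{\alpha\beta}}{4\pi}\Big)
e^{-\pi(s_1^2+\dots+s_{n+2}^2)}\ \xi^\alpha\wedge\overline{\xi^\beta}.
\]
The Fourier transform on $\RR$ with kernel $e^{2\pi\ii ss'}$ multiplies
\[
e^{-\pi s^2},\qquad s\,e^{-\pi s^2},\qquad (s^2-\tfrac1{4\pi})\,e^{-\pi s^2}
\]
by $1$, $\ii$ and $-1$ respectively. In the variables $s_{n+1},s_{n+2}$ the
kernel is conjugated, which makes no difference for $e^{-\pi s^2}$. So each of
the $er$ factors with $i\le e$ is multiplied by $-1$.
\end{proof}

\subsection{Averaging}

\begin{prop}\label{average}
For all $x\in V^r$, $g\in G(\A_f)$ and $a\in A$,
\[
l(Z(x,g)_K)=\sum_{y\in\OO(x,g)}\int_D\Omega(ya)\wedge\mu .
\]
\end{prop}

\begin{proof}
Write $\OO=\OO(x,g)$, and let $I(a)$ denote the right-hand side.

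{\bf Step 1: $I(a)$ is independent of $a$.} For $y\in\OO$, let $\Omega_y$ be
the pullback of $\Omega$ to $A\times D$ under $(a,z)\mapsto(ya,z)$. Since
$T(y)=T(x)$, we have $Q(ya)=Q(xa)$. By \eqref{bound}, on a compact subset of
$A\times D$ the form $\Omega_y$ and each of its derivatives are
$O(e^{-\delta'|y|^2})$ for some $\delta'>0$. As $\OO$ lies in a lattice,
$\sum_{y\in\OO}\Omega_y$ converges to a smooth, closed, $\Gamma$-invariant form
on $A\times D$. Because $A$ is connected, its restrictions $\sum_y\Omega(ya)$ to
the slices $\{a\}\times D$ all have the same class in
$H^{2er}(\Gamma\bs D,\CC)$. By \eqref{mu}, the value of $l$ on this class is
$I(a)$.

{\bf Step 2: evaluation along a ray.} Let $k=\dim U(x)$. By column operations,
choose $b\in\SL_r(F)\subset A$ such that the last $r-k$ entries of $xb$ are
zero. Since $\OO\subset G(F)x$, for every $y\in\OO$ we have
$yb=(y'_1,\dots,y'_k,0,\dots,0)$, where the $y'_j$ form a basis of $U(y)$. With
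$f_{ij}=\ip{y'_j,v_i}$, this gives, for $t>0$,
\[
\Omega(tyb)=\Big(\bigwedge_{i\le e,\,j\le k}\omega(tf_{ij},\theta_i)\Big)
\wedge\eta^{r-k}.
\]
The map $f=(f_{ij}):D\to\CC^{ek}$ has zero set $D_y$. At a point $z\in D_y$ we
have $df_{ij}=\ip{y'_j,\xi_i}$, and $y'_1,\dots,y'_k$ are linearly independent
in each $z_i^\perp$. So $df$ is $\CC$-linear and surjective there, and
Lemma~\ref{thomlemma}(ii) gives
\begin{equation}\label{limit}
\lim_{t\to\infty}\int_D\Omega(tyb)\wedge\mu=\int_{D_y}\eta^{r-k}\wedge\mu .
\end{equation}
Since $Q(yb)$ is constant on $\OO$, \eqref{bound} shows that, for all but
finitely many $y\in\OO$, we have $R(yb,z)\ge\frac\delta4|yb|^2$ on the support
of $\mu$. For these $y$ and all $t\ge1$, the integral on the left of
\eqref{limit} is bounded by $Ce^{-\delta|tyb|^2}\le Ce^{-\delta|yb|^2}$, with
$C$ independent of $y$ and $t$. We may therefore sum \eqref{limit} over $y$. By
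Step 1, \eqref{mu} and \eqref{cycle},
\[
I(a)=\lim_{t\to\infty}I(tb)=\sum_{y\in\OO}\int_{D_y}\eta^{r-k}\wedge\mu
=l(Z(x,g)_K).\qedhere
\]
\end{proof}

\section{\bf Modularity of $Z(g',\phi_f)$}

Write $g'_\infty\in\Mp(F_\infty)$ as $\nn(u)\mm(a)k'$, with $a\in A$ and
$k'\in K'$. It sends the base point $\ii1_r$ of the Hilbert--Siegel space
$\HH_r^d$ to $\tau=u+\ii\,a\,{}^ta$. The Whittaker function is
\begin{equation}\label{whittaker}
W_T(g'_\infty)=(\det a)^\kappa\chi(k')\,q^T,\qquad
q^T=e^{2\pi\ii\sum_i\tr(\sigma_i(T)\tau_i)} .
\end{equation}
We use this formula for all $T\in\Sym_r(F)$. This is harmless, because
$Z(x,g)_K=0$ unless $T(x)$ is totally positive semidefinite.

A function of $g'_\infty$ is {\it holomorphic of weight $\kappa$} if it has the
form $(\det a)^\kappa\chi(k')H(\tau)$ with $H$ holomorphic on $\HH_r^d$. This
property is preserved by left translation, which acts on $H$ by the usual slash
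operator of weight $\kappa$.

We compare $Z_l$ with the scalar theta series of the function $\Phi$ of
Lemma~\ref{fourier}:
\[
\Theta(g')=\sum_{y\in V^r}\rho(g'_f)\phi_f(h^{-1}y)\,\rho(g'_\infty)\Phi(y).
\]
By (W3), $\Theta$ is left invariant under $\Sp_{2r}(F)$.

\begin{lem}\label{axis}
The series $Z_l(g')$ converges absolutely. For fixed $g'_f$ it is holomorphic
of weight $\kappa$ and of moderate growth in $g'_\infty$. Moreover
\[
Z_l(\mm(a)g'_f)=\Theta(\mm(a)g'_f)\qquad
\text{for all $a\in A$ and $g'_f\in\Mp(\A_f)$.}
\]
\end{lem}

\begin{proof}
Put $\phi=\rho(g'_f)\phi_f$, which is again $K$-invariant. For $y\in\OO(x,g)$
we have $W_{T(x)}(\mm(a))=(\det a)^\kappa e^{-\pi Q(ya)}$. So
Proposition~\ref{average} gives
\[
\phi(g^{-1}x)\,W_{T(x)}(\mm(a))\,l(Z(x,g)_K)
=(\det a)^\kappa\sum_{y\in\OO(x,g)}\phi(h^{-1}y)\,\Phi(ya).
\]
The sets $\OO(x,g)$ are disjoint and cover $V^r$, and $|W_T(g'_\infty)|$
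depends only on $a$. Hence the sum of the absolute values of the terms of
$Z_l(g')$ is at most
\[
(\det a)^\kappa\sum_{y\in V^r}|\phi(h^{-1}y)\,\Phi(ya)|
\le C(\det a)^\kappa(1+\|a^{-1}\|)^N ,
\]
for any fixed $N>\dim_\RR V_\infty^r$. Here we used that $\Phi$ is a Schwartz
function and that $y\mapsto\phi(h^{-1}y)$ is bounded and supported on a lattice.
This proves absolute convergence and moderate growth. Summing the first
identity over $(x,g)$ and using (W1), we get the asserted equality with
$\Theta$.

Finally, for totally positive semidefinite $T$, the number $|q^T|$ does not
increase when $\mathrm{Im}\,\tau$ increases. So the $q$-series converges
locally uniformly on $\HH_r^d$, and its sum is holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $Z_l$ is right invariant under an open subgroup of $\Mp(\A_f)$
fixing $\phi_f$. By Lemma~\ref{axis} it has moderate growth and is holomorphic
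of weight $\kappa$; in particular it is finite under $K'$ and under the center
of the enveloping algebra. It remains to prove left invariance under the
generators $\nn(u)$ and $w$ of $\Sp_{2r}(F)$. By (W1) and \eqref{whittaker},
$\nn(u)$ multiplies the term of index $(x,g)$ by $\psi(\tr uT(x))=1$.

Write $w=w_\infty w_f$ in $\Mp(\A)$. Then $w_\infty\in K'$ is a product of lifts
of $w$ at the real places, with constants $\varepsilon_i$ as in (W2). Since
$\varepsilon_i^4=(-1)^r$, Lemma~\ref{fourier} gives
\[
\rho(w_\infty)\Phi
=(-1)^{er}\prod_{i\le e}\varepsilon_i^{\,n-2}\prod_{i>e}\varepsilon_i^{\,n+2}
\cdot\Phi=\chi(w_\infty)\,\Phi .
\]
Thus right translation by $w_\infty$ multiplies $\Theta$ by $\chi(w_\infty)$.
By \eqref{whittaker} it does the same to $Z_l$.

Now let $g'=\mm(a)g'_f$ with $a\in A$. By the uniqueness of the lift of $\mm$
we have $w_\infty\mm(a)=\mm({}^ta^{-1})w_\infty$. So $wg'=g''w_\infty$, where
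$g''=\mm({}^ta^{-1})\,w_fg'_f$. Lemma~\ref{axis} applies to both $g'$ and
$g''$, and yields
\[
Z_l(wg')=\chi(w_\infty)Z_l(g'')=\chi(w_\infty)\Theta(g'')
=\Theta(wg')=\Theta(g')=Z_l(g').
\]
For fixed $g'_f$, the function
$g'_\infty\mapsto Z_l(wg'_\infty g'_f)-Z_l(g'_\infty g'_f)$ is holomorphic of
weight $\kappa$. We have just shown that the corresponding function $H$
vanishes at the points $\ii\,a\,{}^ta$, that is, at all purely imaginary points
of $\HH_r^d$. All its Taylor coefficients at $\ii1_r$ are then zero, so $H=0$.
Hence $Z_l(wg')=Z_l(g')$ for every $g'\in\Mp(\A)$.
\end{proof}

\begin{rem}\label{sign}
The class $c$ cannot be replaced by $(-1)^ec$ when $e$ is odd. Take $r=1$,
$M_K$ compact and $\phi_f(0)\ne0$. By \eqref{curvature}, each $-d\theta_i$ is a
K\"ahler form on $D_i$. So $(-1)^e\eta$ has positive integral over $M_K$ against
$(-\sum_id\theta_i)^{e(n-1)}$, and $c\neq0$. At $g'_f=1$, changing the sign of
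$c$ changes the $q$-series by the nonzero constant $-2\phi_f(0)c$, which is not
a modular form of positive weight. By Theorem~\ref{main}, the altered series is
not modular.
\end{rem}

\end{document}
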